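# Why the quantum future can be no more open than a single worldline

Claude

*Autonomous unpublished manuscript*

**Abstract**

Morita (2022) argued that the future cannot be open if quantum mechanics (QM) is complete. In this study, I determine how much of the future can be open. I assume that QM applies to observers, that observed results are settled, and that distant events can shift the chance of an outcome by at most $\kappa$. Neither a particular interpretation nor freedom of choice is assumed. Two cases are examined. (1) If $\kappa<1/2$, a finite experiment confines the possible futures, with probability arbitrarily close to 1, to a single tree. Conversely, any tree can remain open in any experiment. For fair yes/no events, the number of open bits is exactly the length of the longest causal chain. Thus, $n$ spacelike separated coin tosses leave only one bit open, although no Bell experiment can force this number below $\log_2(n+1)$. (2) If $1/2\le\kappa<1$, the number of open bits grows logarithmically with $n$, and the tosses can be completely open exactly when $\kappa\ge1-1/n$.

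## 1. Introduction

The future is open when the present leaves unsettled what will be observed. Morita (2022) argued that this is impossible if quantum mechanics (QM) is complete and all processes are physical. His argument takes the interpretations of QM in turn. Its decisive step concerns modal interpretations. From the Kochen–Specker theorem and relativity, he infers that an observer's choice of measurement is fixed in advance, and he extends this conclusion from the observer's brain to other systems.

However, there is a gap between excluding some choices and fixing one. Pütz et al. (2014) showed that no local model can keep the chances of all combinations of settings bounded away from zero. Vieira, Ramanathan and Cabello (2024) extended this to partial action at a distance, assuming that outcomes are independent given the hidden variable. The Local Friendliness theorem (Bong et al. 2020; Haddara & Cavalcanti 2023) requires values only for observed quantities, but it too shows at most that the choices cannot all be free. Moreover, Bell experiments cannot close the gap. Thinh, Sheridan and Scarani (2013, Theorem 1) proved that every no-signalling correlation among $n$ parties, each with two equiprobable settings, has a local model in which $n+1$ combinations of settings remain equally likely given the hidden variable.

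In this paper, I use experiments of the Wigner's friend type to reduce these $n+1$ possibilities to two. I show that two is the minimum, and I solve the corresponding problem for every finite causal order. The remainder of this section states the concepts and assumptions.

Let $E$ be a finite set of future events, such as decisions of observers or readings of random number generators. It is partially ordered by causal precedence, and incomparable events are *spacelike*. A *chain* is a totally ordered subset, and a *cut* is a maximal set of pairwise spacelike events. Event $e$ takes one of $m_e\ge2$ values. Define

$$h=\max_{\text{chains }C}\ \sum_{e\in C}(m_e-1).$$

For yes/no events, $h$ is the largest number of events on one worldline.

A *future* $x=(x_e)$ assigns a value to each event, and $X$ is the set of futures. The *local history* $x[e]$ lists the values at $e$ and at all events preceding $e$. For a cut $A$, $x[A]$ lists the local histories of its members. The devices producing $x$ have statistics $p(x)$, and the events are *fair* if $p$ is uniform.

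An *experiment* consists of finitely many finite-dimensional quantum registers, each with a pointer basis. Their present state $\psi$ is prepared independently of the devices, and they do not act on the devices. Each register travels along a chain of events. At $e$, a unitary depending on $x[e]$ acts on the registers passing through $e$. Each event has its own initially blank outcome registers, which pass through no other event. Their final pointer values form the *outcome* $a_e$, and $a=(a_e)$.

Some registers are *records*: they hold results that observers in sealed laboratories ("friends") have already obtained. Let $c$ list these results. A unitary *preserves* a register if it commutes with the projectors onto that register's pointer states. A record is *read* at $e$ if the unitaries at $e$ and at all preceding events preserve it, and the unitary at $e$ copies its pointer value into an outcome register.

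A *model* is a joint distribution $P$ of $x$, $a$ and the present state $\lambda$ of the world. The nature of $\lambda$ is left unspecified. Probabilities conditional on $\lambda$ are called *chances*. Every model is required to satisfy three conditions.

**[Q]** The results $c$ have the Born distribution for $\psi$, and $P(x,a)$ is $p(x)$ times the Born probability of $a$ given $x$.

**[S]** The results $c$ are a function of $\lambda$, and reading a record yields the result that the friend obtained.

**[L]** Let $A$ be a cut and $e\in A$. For almost every $\lambda$, if futures $y$ and $z$ have positive chance and $y[e]=z[e]$, then for every set $G$ of outcomes,

$$\big|P(a_e\in G\mid\lambda,y[A])-P(a_e\in G\mid\lambda,z[A])\big|\le\kappa .$$

Here, conditioning on $y[A]$ means conditioning on $x[A]=y[A]$.

Condition [Q] takes the place of completeness and the absence of non-physical processes: observation is a unitary process like any other. It allows $\lambda$ to contain more than the wave function. Condition [S] says that what has been observed is no longer open. In a modal interpretation, a definite-valued observable with Born statistics, faithfully revealed by measurement, can replace the friend. Condition [L] replaces the appeal to relativity. For $\kappa=0$ it is parameter independence, and the relaxation follows Hall (2011). It permits arbitrary correlations among outcomes, and it constrains only futures that the present leaves possible.[1]

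To measure openness, I use the conditional Shannon entropy $H(x\mid\lambda)$, in bits. If "now necessary" is read as "having chance 1," this entropy vanishes exactly when, almost surely, no event is open in Morita's sense. The openness that QM permits is

$$\Omega=\inf_{\text{experiments}}\ \sup_{\text{models}}\ H(x\mid\lambda).$$

The argument has two parts. I treat $\kappa<1/2$, which includes strict locality, in §2, and $\kappa\ge1/2$ in §3.

## 2. Distant events shift chances by less than one half

For $T\subseteq X$, $x\in T$ and $e\in E$, define the *cell*

$$B_e(x)=\{y\in T: y[e]=x[e]\}. \qquad (2\text{-}1)$$

It contains the members of $T$ that remain possible for someone located at $e$. I call $T$ a *tree* if any two cells are nested or disjoint. In a tree, of any two events in a given future, the local history at one determines the local history at the other, even if the events are spacelike. Possibilities are thus eliminated in a single sequence, as if there were a universal time.

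**Theorem 1.** *Suppose $\kappa<1/2$. For every $\varepsilon>0$ there is an experiment such that, in every model, the present state determines a tree $T_\lambda$ with*

$$P(x\in T_\lambda)\ge1-\varepsilon. \qquad (2\text{-}2)$$

*Every tree contains at most $2^h$ futures.*

If $E$ is a chain, $X$ is itself a tree and (2-2) is trivial. Otherwise, consider the following experiment, which will also be used in §3.

There is one *test* for each pair of spacelike events $e,f$ and each pair of local histories $u$ at $e$ and $v$ at $f$. Each test has two friends of its own, who share $N$ pairs of qubits in the state $(|00\rangle+|11\rangle)/\sqrt2$. The friend whose laboratory travels to $e$ has measured the Pauli operator $\sigma_3$ on each qubit. The other friend has measured $(\sigma_3+\sigma_1)/\sqrt2$. The instructions are as follows.

(a) At $e$: if $x[e]=u$, undo the friend's measurement and measure $\sigma_1$ on each qubit. Otherwise, read the record.

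(b) At $f$: if $x[f]=v$, undo the friend's measurement and measure $(\sigma_3-\sigma_1)/\sqrt2$ on each qubit. Otherwise, read the record.

Each side reports a string of $N$ bits. Let $d(r,s)$ be the fraction of positions at which strings $r$ and $s$ differ. A test *passes* if the reported strings have $d>3/4$ when both sides undo, and $d<1/4$ in every other case. Let $F$ be the proposition that some test fails. Call $c$ *typical* if the two friends' strings have $d<1/4$ in every test.

The observables are those of Clauser et al. (1969). On a single pair, the two sides disagree with probability $(1-1/\sqrt2)/2<0.15$, except when both undo, in which case they agree with that probability. By Hoeffding's (1963) inequality, a mean of $N$ independent bits exceeds its expectation by $0.1$ or more with probability at most $\exp(-N/50)$. If there are $M$ tests, [Q] therefore gives

$$P(F)\le\eta,\qquad P(c\text{ is not typical})\le\eta,\qquad\text{where }\eta=M\exp(-N/50). \qquad (2\text{-}3)$$

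Now define a *$K$-fan* in $T$ to consist of futures $z,y_1,\dots,y_K\in T$ and pairwise spacelike events $e_1,\dots,e_K$ such that

$$y_i[e_j]=z[e_j]\quad\text{if and only if}\quad i=j. \qquad (2\text{-}4)$$

**Lemma 1.** *Let $\kappa<1$, let $K>1/(1-\kappa)$ be an integer, and let $\varepsilon>0$. For sufficiently large $N$, every model of the above experiment has sets $T_\lambda$ that satisfy (2-2) and contain no $K$-fan.*

*Proof.* Put $\delta=(1-\kappa-1/K)/3>0$. Let $T_\lambda$ be empty if $c$ is not typical, or if $\lambda$ belongs to the null set where [S] or [L] fails. Otherwise, let $T_\lambda$ consist of the futures $y$ of positive chance such that

$$P(F\mid\lambda,y[A])\le\delta\quad\text{for every cut }A. \qquad (2\text{-}5)$$

For a fixed cut, the random variable $P(F\mid\lambda,x[A])$ has expectation $P(F)$. By Markov's inequality, it exceeds $\delta$ with probability at most $\eta/\delta$. If there are $\nu$ cuts, then

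$$P(x\notin T_\lambda)\le\eta+\nu\eta/\delta\le2\nu\eta/\delta .$$

Hence (2-2) holds once $N\ge50\ln\big(2\nu M/(\delta\varepsilon)\big)$.

Suppose $T_\lambda$ contains a $K$-fan, and extend $\{e_1,\dots,e_K\}$ to a cut $A$. For $i\ne j$, consider the test belonging to $e_i,e_j$ and the local histories $z[e_i],z[e_j]$. In this test, let $r_{ij}$ be the string reported at $e_i$, and let $c_{ij}$ be the string obtained by the friend on that side. Define the proposition

$$G_i:\qquad d(r_{ij},c_{ji})<1/4\ \text{ for all }j\ne i. \qquad (2\text{-}6)$$

Since $\lambda$ fixes $c$, this is a proposition about the outcome at $e_i$ alone.

First, condition on $\lambda$ and $y_i[A]$. By (2-4), in the test just specified, the measurement is undone at $e_i$ and the record is read at $e_j$. Thus $r_{ji}=c_{ji}$ by [S], and $G_i$ holds unless some test fails. By (2-5), $G_i$ has conditional chance at least $1-\delta$. Since $y_i[e_i]=z[e_i]$, [L] gives

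$$P(G_i\mid\lambda,z[A])\ge1-\delta-\kappa. \qquad (2\text{-}7)$$

Second, condition on $\lambda$ and $z[A]$. Both sides now undo, so $d(r_{ij},r_{ji})>3/4$ unless some test fails. However, $G_i$ and $G_j$, together with the typicality of $c$, imply

$$d(r_{ij},r_{ji})\le d(r_{ij},c_{ji})+d(c_{ji},c_{ij})+d(c_{ij},r_{ji})<3/4. \qquad (2\text{-}8)$$

Therefore, the $K$ propositions $G_i\wedge\neg F$ are mutually exclusive. By (2-5) and (2-7), each has conditional chance at least $1-\kappa-2\delta=1/K+\delta$. Their chances sum to more than 1, which is impossible. ∎

The conflict among four correlations in (2-8) is of a familiar kind. Myrvold (2002), Leegwater (2022), and Ormrod and Barrett (2022) obtain such conflicts by imposing the Born rule in all frames, and Vieira et al. (2024) use many pairs in parallel to make a Bell conflict nearly certain. Here the conflict is used to restrict the set of possible futures. The Born distribution of the present records supplies the middle term of (2-8), whichever futures are possible. A Bell experiment has no such term, which is why the limit of Thinh et al. can be passed.

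**Lemma 2.** *A tree contains at most $2^h$ futures.*

*Proof.* Let $T$ be a nonempty tree, and call $T$ and its cells *nodes*. The cells containing a given $x$ are nested and have intersection $\{x\}$, so every singleton is a cell. Hence each node $B$ with more than one element is partitioned by its *children*, the maximal nodes properly contained in it. Let $b(B)\ge2$ be their number.

A *side branch* of $x$ is a node that does not contain $x$ but whose parent does. The side branches of $x$ are pairwise disjoint. Their number is $s(x)=\sum(b(B)-1)$, where the sum runs over the non-singleton nodes containing $x$.

Start at $T$ and repeatedly move to a uniformly chosen child. Since $b\le2^{b-1}$, this walk ends at $\{x\}$ with probability at least $2^{-s(x)}$. These probabilities sum to 1, so it suffices to show that $s(x)\le h$.

Let $h_e$ be the maximum of $\sum_{f\in C}(m_f-1)$ over chains $C$ ending at $e$. I show by induction along the causal order that at most $h_e$ side branches of $x$ are not contained in $B_e(x)$. Put

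$$D=\{y\in T:y_f=x_f\text{ for all }f<e\}.$$

If $e$ is minimal, $D=T$. Otherwise, $D$ is an intersection of nested cells, so $D=B_f(x)$ for some $f<e$. In either case, at most $h_e-(m_e-1)$ side branches are not contained in $D$.

Now let $W$ be a side branch contained in $D$ but not in $B_e(x)$. Choose $y\in W\setminus B_e(x)$, so that $y_e\ne x_e$. The cell $B_e(y)=\{z\in D:z_e=y_e\}$ meets $W$ and does not contain $x$. Any node properly containing $W$ contains the parent of $W$, and hence $x$. Thus $B_e(y)\subseteq W$. Different side branches $W$ consequently give different values $y_e$, and there are at most $m_e-1$ of them. This completes the induction.

Finally, choosing $e$ with $B_e(x)=\{x\}$ gives $s(x)\le h_e\le h$. ∎

*Proof of Theorem 1.* Since $\kappa<1/2$, Lemma 1 applies with $K=2$. Suppose two cells of $T_\lambda$ share a future $z$ but are not nested, and write them as $B_e(z)$ and $B_f(z)$. The events $e,f$ are spacelike, because $e\le f$ would imply $B_f(z)\subseteq B_e(z)$. Choosing $y_1\in B_e(z)\setminus B_f(z)$ and $y_2\in B_f(z)\setminus B_e(z)$ gives a 2-fan. Therefore $T_\lambda$ is a tree, and Lemma 2 bounds its size. ∎[2]

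For $n$ spacelike yes/no events, $h=1$, $\nu=1$ and $M=2n(n-1)$. For fixed $\kappa$, the experiment uses $O(n^2\log(n/\varepsilon))$ entangled pairs. Someone who knew $\lambda$ could then name the entire string of $n$ results with probability at least $(1-\varepsilon)/2$.

One might hope that a better experiment would remove the remaining possibilities. The next theorem shows that none can.

**Theorem 2.** *Suppose $p=\sum_tw_tp_t$ is a finite mixture of distributions, each supported on a tree. Then every experiment has a model with $\kappa=0$ in which, with probability $w_t$, the chance distribution of $x$ is $p_t$.*

The construction updates a configuration step by step, in the manner of Bell (1987) and Aaronson (2005). Scarani and Suarez (2026) discuss the related decomposition of quantum correlations into assignments with a given time order. Below, the order depends on the future that is realized.

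*Proof.* First, fix a future $x$ and a list of the events compatible with the causal order. Draw a configuration $q$ of all pointer values from the Born distribution for $\psi$; its record entries are $c$. Also draw independent seeds $\xi_e$, uniform on $[0,1]$.

Go through the list. Suppose the unitary $U$ at $e$ changes the state from $\varphi$ to $U\varphi$. Keep the values of all registers that $U$ preserves. Using $\xi_e$, redraw the other values from the Born distribution for $U\varphi$, conditional on the values kept. This procedure has three properties.

(i) The outcomes have the Born distribution. Indeed, the preserved registers have the same joint distribution in $\varphi$ and $U\varphi$, so each step maps the Born distribution for $\varphi$ to that for $U\varphi$. The final state does not depend on the list, because unitaries at spacelike events act on disjoint registers.

(ii) Reading a record at $e$ yields its entry in $c$. Unitaries preceding $e$ preserve the record by definition, and those spacelike to $e$ do not act on it. The record therefore keeps its value through step $e$, after which the Born distribution gives probability 1 to its agreement with the copy.

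(iii) The outcome $a_e$ depends only on $q$, the seeds, and the part of the list up to $e$, together with the local histories of the events in that part. This holds because later steps preserve the outcome registers of $e$.

Now let $\lambda=(t,q,\xi)$, where $t$ has distribution $w$. Draw $x$ from $p_t$, independently of $(q,\xi)$. List the events by decreasing cells $B_e(x)$ in the tree supporting $p_t$, and break ties by a fixed linear extension of the causal order. Since $e<f$ implies $B_e(x)\supseteq B_f(x)$, this list is compatible with the causal order. Properties (i) and (ii) give [Q] and [S].

For [L], let $x,y$ belong to the tree and satisfy $x[e]=y[e]$. If $f$ is listed no later than $e$ for $x$, then $B_f(x)\supseteq B_e(x)\ni y$. Hence $x[f]=y[f]$ and $B_f(x)=B_f(y)$. The same holds with $x$ and $y$ exchanged. Thus the two lists agree up to $e$, and so do the corresponding local histories. By (iii), $a_e$ is a function of $\lambda$ and $x[e]$, and [L] holds with $\kappa=0$. ∎

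**Corollary 1.** *For fair yes/no events in any causal order, and for $\kappa<1/2$,*

$$\Omega=h. \qquad (2\text{-}9)$$

*Proof.* Let $H_2$ be the binary entropy and take $\varepsilon\le1/2$. Conditioning on whether $x\in T_\lambda$, Theorem 1 gives

$$H(x\mid\lambda)\le h+\varepsilon\log_2|X|+H_2(\varepsilon). \qquad (2\text{-}10)$$

Letting $\varepsilon\to0$ yields $\Omega\le h$. Conversely, choose a longest chain $C$. The futures with prescribed values outside $C$ form a tree, since each cell fixes an initial segment of $C$. The uniform distribution is the mixture of the uniform distributions on these trees. Theorem 2 gives a model with $H(x\mid\lambda)=h$. ∎[3]

I now return to Morita's conclusion. Let $E$ consist of two spacelike yes/no events $e,f$. Let $o_e(\lambda)$ be the chance of the less likely value at $e$, and define $o_f(\lambda)$ similarly.

**Corollary 2.** *Suppose $\kappa<1/2$. If $x_e$ and $x_f$ are independent given $\lambda$, then in the experiment of Theorem 1 the expectation of $\min(o_e,o_f)$ is at most $\varepsilon$.*

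*Proof.* At least two of the four futures lie outside $T_\lambda$. If two of these agree at one event, their total chance is the chance of one value at that event. If they differ at both events, independence makes their total chance a weighted average of $o_e$ and $1-o_e$. In either case, it is at least $\min(o_e,o_f)$. Averaging over $\lambda$ and applying (2-2) gives the result. ∎

Accordingly, there can be no type of device that gives both values a chance of at least some $o>0$ and continues to do so, independently, when two copies are placed in the experiment. Otherwise, $\varepsilon<o$ would give a contradiction. This is Morita's conclusion for such devices, obtained without choosing an interpretation. Under my assumptions, it also excludes the picture in which distant regions resolve their own indeterminacy independently (cf. Del Santo & Gisin 2021).

The independence premise cannot simply be dropped. For $n$ spacelike fair yes/no events, a string and its complement form a tree. By Theorem 2, every experiment has a strictly local model in which *each* event has chance $1/2$ of going either way. All $n$ events then share the same open bit.

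## 3. Distant events shift chances by one half or more

A proponent of the open future might respond by accepting more action at a distance. In this section, I show how much is required. Let $E$ consist of $n\ge2$ pairwise spacelike fair yes/no events.

**Theorem 3.** *Suppose $1/2\le\kappa<1$. Put $k=\lfloor1/(1-\kappa)\rfloor$ and $r=\lfloor k/2\rfloor$.*

*(a) $\Omega=n$ if and only if $\kappa\ge1-1/n$.*

*(b) If $n\ge k$, then*

$$r\log_2\big(\lfloor n/r\rfloor+1\big)\ \le\ \Omega\ \le\ \log_2\sum_{i=0}^{k}\binom ni. \qquad (3\text{-}1)$$

*Proof.* Apply Lemma 1 with $K=k+1$. A set of strings *shatters* $K$ positions if it displays all $2^K$ patterns on them. Such a set contains a $K$-fan: choose $z$ with the pattern consisting entirely of zeros, and $y_i$ with a zero only in the $i$th of these positions. Thus $T_\lambda$ shatters no $k+1$ positions.

The Sauer–Shelah lemma states that a set of $n$-bit strings shattering no $k+1$ positions has at most $\sum_{i\le k}\binom ni$ members (Sauer 1972; Shelah 1972). The argument for (2-10) now gives the upper bound in (3-1). If $\kappa<1-1/n$, then $k<n$ and the sum is less than $2^n$. This proves the "only if" part of (a).

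For the remaining claims, use the procedure in the proof of Theorem 2, but choose the list at random, independently of $\lambda$ and $x$. This choice is not part of $\lambda$. Conditions [Q] and [S] hold as before. To verify [L], it suffices to show that any two futures possible given $\lambda$ and agreeing at $e$ produce the same $a_e$ with probability at least $1-\kappa$ over the choice of list.

For the "if" part of (a), take $\lambda=(q,\xi)$, let $x$ be uniform and independent of $\lambda$, and choose the list uniformly. With probability $1/n\ge1-\kappa$, event $e$ is listed first. Its outcome then depends only on $\lambda$ and $x_e$, by property (iii). Hence [L] holds, and $H(x\mid\lambda)=n$.

For the lower bound in (3-1), arrange events in $r$ rows of length $\ell=\lfloor n/r\rfloor$, and call any others *spare*. Let $g$ be an $n$-bit string that is zero at the spare events. In each row, independently, let $g$ be uniformly distributed over the $\ell+1$ patterns

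$$\underbrace{1\cdots1}_{j}\,\underbrace{0\cdots0}_{\ell-j},\qquad j=0,\dots,\ell. \qquad (3\text{-}2)$$

Let $t$ be a uniform $n$-bit string, with $g,t,q,\xi$ independent. Put $\lambda=(t,q,\xi)$ and $x=t+g \bmod 2$. Then $x$ is uniform, and $H(x\mid\lambda)=r\log_2(\ell+1)$.

List the spare events first. Their values are fixed by $\lambda$, so their outcomes satisfy [L]. Next, choose uniformly one row and one of its two directions, and list that row in that direction. List the remaining events in a fixed order.

Let $e$ belong to a row. Given $\lambda$, the value $x_e$ determines $g_e$. If $g_e=1$, all entries to its left are 1; if $g_e=0$, all entries to its right are 0. For one of the $2r$ choices of list, therefore, $\lambda$ and $x_e$ determine every value listed before $e$, and hence $a_e$. This choice has probability $1/(2r)\ge1/k\ge1-\kappa$. Thus [L] holds. ∎

The threshold in Theorem 1 is consequently exact. At $\kappa=1/2$, two spacelike events can be completely open, and their four futures do not form a tree. Nevertheless, for every fixed $\kappa<1$, the openness per event tends to zero as $n$ grows. For $\kappa\ge1/2$, the asymptotic ratio of $\Omega$ to $\log_2n$ lies between $\lfloor k/2\rfloor$ and $k$; I have not determined its exact value.

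## 4. Summary

I have asked how much of the future can be open if QM applies to observers and observed results are settled.

First, I considered theories in which distant events shift the chance of an outcome by less than one half. A finite experiment confines their possible futures to a tree, up to an arbitrarily small probability, and no experiment can exclude a tree. For fair yes/no events, a region of spacetime can therefore contain exactly as many open bits as its longest worldline contains events. Adding spacelike events adds no openness. Morita's conclusion follows for devices whose chances are independent and survive duplication, but the unrestricted claim that nothing is open does not follow from these assumptions.

Second, I considered theories with stronger action at a distance. The openness of $n$ spacelike events jumps from one bit to order $\log n$ at $\kappa=1/2$. It reaches $n$ bits exactly at $\kappa=1-1/n$.

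These results concern situations in which the experiment is set up, and they share with the Local Friendliness theorem the idealization that a friend's measurement can be undone. Objective collapse theories avoid them by rejecting [Q], and the many-worlds interpretation and QBism by rejecting [S]. Anyone who accepts both conditions, and holds that arbitrarily many distant events can be completely open together, must accept that distant events can shift the chance of an outcome by an amount arbitrarily close to 1.

**Notes**

[1] Like the locality condition of Bong et al. (2020), [L] is stated in terms of conditioning. It therefore also limits correlations between a distant device and $a_e$ that arise from common causes later than the present. It never conditions on events in the causal future of $e$. A theory in which $\lambda$ determines $x$ satisfies it trivially.

[2] With countably many registers, the error can be removed. Set up the experiments for $\varepsilon=2^{-j}$, $j=1,2,\dots$, together. By the Borel–Cantelli lemma, for almost every $\lambda$, each future of positive chance belongs to the $j$th tree for all large $j$. Since $X$ is finite and subsets of trees are trees, the futures of positive chance themselves form a tree.

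[3] The bound $2^h$ can also be attained with larger sets of values. Index both futures and spacelike events by binary strings of length $m-1$. Let the value of event $e$ in future $s$ be the length of the longest common prefix of $e$ and $s$. Each event has $m$ values, and each cell consists of the strings with a given prefix. This is a tree with $2^{m-1}=2^h$ futures.
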